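# Joseph's Preparation Theorem via knockout tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph's Preparation Theorem for the Kashiwara crystal $B(\infty)$ asserts that a set $H(\mathbf c)$ of linear functions, defined by tableaux, satisfies a certain sum condition. We give a short, self-contained proof. The tableaux encode the $2^t$ outcomes of a knockout tournament with $t+1$ players, and the function of a tableau telescopes to a sum with one term per match. The theorem then says that any player can be made champion by reversing matches, working downwards from the final.

## 1. Introduction

**Previous results.** Joseph proved the Preparation Theorem [J1, Theorem 8.6] as a step towards constructing dual Kashiwara functions on $B(\infty)$. His proof has three stages.

1. It develops a structure theory of equivalence classes of tableaux and of their graph of links [J1, §§2–6].
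2. It builds an auxiliary graph by "binary fusion" and shows that this is an $S$-graph [J1, §7]. The direct proof of its evaluation property is due to Lamprou.
3. It shows, by three further inductions, that the auxiliary graph embeds in the graph of links on $H(\mathbf c)$, that the embedding is strict, and that it is onto [J1, 8.2–8.5].

Joseph and Lamprou [JL] later described these graphs as hypercubes with some edges removed, and counted them by Catalan numbers. Joseph [J2] identified $H(\mathbf c)$ with the vertex set of a polytope, and applied this to trails in [J3]. These works build on [J1], and I know of no other proof of the theorem. In [J2, §3.1] Joseph calls it "quite impossible" to obtain the $S$-property, or even $|H(\mathbf c)|=2^t$, directly from the tableaux, and invites the reader to try.

**What is new.** We give such a direct proof. The new ingredient is a closed formula for all elements of $H(\mathbf c)$ (Theorem 2), from which the Preparation Theorem follows in a few lines. The formula takes three short lemmas. The argument, in §§3–4, needs no induction on $t$, no equivalence classes and no theory of the graph of links.

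Joseph notes that the fullest form of his theorem is that the graph of links on $H(\mathbf c)$ has ten properties $P_1$–$P_{10}$. We derive this form too, in §5. We take only definitions from [J1], and use no result from the literature.

The binary tree used below is Vuillemin's Cartesian tree [V]. Its relation to minima over intervals is standard [GBT].

## 2. Definitions and statement

Fix $t\ge1$. There are *columns* $1,\dots,t+1$ and *walls* $1,\dots,t$, where wall $i$ separates columns $i$ and $i+1$. Fix a linear order $\prec$ on the walls. Let $c_1,\dots,c_t$ and $m^1,\dots,m^{t+1}$ be indeterminates. As in [J1, 4.2], the Kashiwara functions $r^p$ and the driving function $h$ satisfy
$$r^i-r^{i+1}=m^i+m^{i+1},\qquad h=-\sum_{i=1}^t c_im^i .$$
In applications the $c_i$ are specialised to non-negative integers with $c_i\le c_j$ whenever $i\prec j$. Our identities survive every such specialisation, including ties and zeros.

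**Diagrams** [J1, 2.2, 2.3.4]. Let $a=(a_1,\dots,a_{t+1})$ be a list of non-negative integers, the *heights* of the columns. Its *rows* are the sets $R_l=\{p: a_p\ge l\}$, for $l\ge0$.

Let $I$ be an interval of columns and let $u$ be the greatest height in $I$. For $0\le l\le u$ put
$$x_l=\begin{cases}\max (R_l\cap I)& l\text{ even},\\ \min (R_l\cap I)& l\text{ odd}.\end{cases}\tag{1}$$
We call $w_a(I)=x_u$ the *winner* of $I$. We say that $a$ is *good on $I$* if $x_l\in R_{l+1}$ for all $l<u$.

A *diagram* is a list that is good on $[1,t+1]$; these are Joseph's boundary conditions. Its *champion* is the winner of $[1,t+1]$, which Joseph calls the strongly extremal column.

**Completeness** [J1, 2.3.1]. A column *faces* right if its height is even, and left if its height is odd. Suppose that the first column strictly taller than $p$, in the direction that $p$ faces, exists and has height at least $a_p+2$. Then one may *adjoin a domino* to $p$, that is, increase $a_p$ by $2$. A diagram is *complete* if no domino can be adjoined.

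**Labels** [J1, 3.1]. A *gap* of row $l$ is a pair $(p,q)$ of consecutive elements $p<q$ of $R_l$. For $l\ge1$, row $l-1$ divides it into one or more gaps, called its *parts*.

The gap $(i,i+1)$ of row $0$ has *label* $i$. A gap of row $l\ge1$ inherits the label of its first part if $l$ is odd, and of its last part if $l$ is even. Joseph's tableau records this label in the block at the left end of the gap for odd $l$, and at the right end for even $l$.

**Compatibility** [J1, 3.2.1]. A diagram is *compatible* if the label of every gap of a row $l\ge1$ is the $\prec$-least of the labels of its parts. This says exactly that $\prec$ extends Joseph's partial order $P(\mathscr T)$.

**Functions** [J1, 4.4, 5.3]. Writing $b_l(p,q)$ for the label of the gap $(p,q)$ of row $l$, set
$$f_a=h+\sum_{l\ge1}(-1)^{l-1}\sum_{(p,q)\text{ gap of row }l}c_{b_l(p,q)}\,(r^p-r^q).\tag{2}$$
Let $H_k(\mathbf c)$ be the set of functions $f_a$, where $a$ is a complete compatible diagram with champion $k$. Let $H(\mathbf c)=\bigcup_kH_k(\mathbf c)$.

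**Theorem 1 (Preparation Theorem).** *Let $f'\in H_j(\mathbf c)$ and let $k$ be any column. There exist $f\in H_k(\mathbf c)$, columns $j=v_0,v_1,\dots,v_n=k$ and walls $s_1\prec\dots\prec s_n$ such that*
$$f'-f=\sum_{i=1}^n c_{s_i}\,(r^{v_{i-1}}-r^{v_i}).$$

Several arguments below have two cases that differ only by exchanging left with right and even with odd. We write out one of them.

## 3. Tournaments

Cut $[1,t+1]$ at its $\prec$-least wall into a left and a right *half*. Cut each half in the same way, and continue until only single columns remain. All the intervals that occur are called *brackets*. Any two brackets are nested or disjoint, and each wall $s$ cuts exactly one bracket, denoted $I_s$.

For distinct columns $p,q$, let $\mu(p,q)$ be the $\prec$-least wall between them. The smallest bracket containing $p$ and $q$ is cut between them, so it is $I_{\mu(p,q)}$.

Put $d_s=c_s-c_e$ if $I_s$ is a half of $I_e$, and $d_s=c_s$ if $I_s=[1,t+1]$. Then
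$$c_s=\sum_{e:\ I_e\supseteq I_s}d_e,\qquad\text{and hence}\qquad c_{\mu(p,q)}=\sum_{e:\ p,q\in I_e}d_e.\tag{3}$$

A *tournament* $w$ assigns a winner $w(I)$ to each bracket $I$, in such a way that $w(\{p\})=p$ and $w(I_s)$ is the winner of one of the two halves of $I_s$. We say that $w(I_s)$ *beats* the winner of the other half *at $s$*. The *champion* is $w([1,t+1])$. A tournament is a free choice of winning side at each wall, so there are $2^t$ of them. Define
$$F_w=h+\sum_{s=1}^t d_s\,\bigl(r^{w(I_s)}-r^{\max I_s}\bigr).\tag{4}$$

**Theorem 2.** $H_k(\mathbf c)=\{F_w : w\text{ is a tournament with champion }k\}$.

**Proof of Theorem 1 from Theorem 2.** Suppose that the champion $j$ of $w$ lies in $I_s$, and let $j'$ be the column it beats at $s$. To *flip $w$ at $s$* is to replace $j$ by $j'$ as the winner of every bracket containing $I_s$. This gives a tournament $w'$ with champion $j'$, and by (3) and (4),
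$$F_w-F_{w'}=c_s\,(r^j-r^{j'}).\tag{5}$$

Write $f'=F_w$, where $w$ has champion $j$. As long as the current champion $v$ differs from $k$, flip at $s=\mu(v,k)$. The new champion lies in the same half of $I_s$ as $k$. So the next flip, if there is one, is at a wall inside that half, and this wall is $\succ s$. The process therefore stops, at a tournament with champion $k$. Adding the equations (5) proves the theorem. ∎

## 4. Proof of Theorem 2

**Lemma 1.** *For a diagram $a$, the following are equivalent:*

* (i) *$a$ is compatible;*
* (ii) *every gap $(p,q)$ has label $\mu(p,q)$;*
* (iii) *$a$ is good on every bracket.*

*Proof.* The least wall in a gap is the least of the least walls of its parts. So (i) and (ii) are equivalent, by induction on the row.

(ii)⇒(iii). Let $I$ be a bracket meeting $R_l$, say with $l$ odd, and put $p=\max(R_l\cap I)$. We must show that $p=\max(R_{l-1}\cap I)$. Suppose not. Since $a$ is a diagram, $\max R_l=\max R_{l-1}>p$. So row $l$ has a gap $(p,q)$, and $q\notin I$. The first part of this gap has both ends in $I$, so its label is a wall inside $I$. But $\mu(p,q)$ cuts a bracket strictly containing $I$, so it is not inside $I$. This contradicts (ii).

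(iii)⇒(ii). We use induction on the row, row $0$ being clear. Let $(p,q)$ be a gap of row $l$, say with $l$ odd. Put $s=\mu(p,q)$ and let $I$ be the left half of $I_s$. Then $p\in I$ and $q\notin I$, so
$$p=\max(R_l\cap I)=\max(R_{l-1}\cap I).$$
Hence the first part of $(p,q)$ contains the wall $s$. By induction that part has label $s$, and so does $(p,q)$. ∎

The winner $w_a(I)$ of an interval is also the winner of every subinterval containing it. Therefore $w_a$, restricted to brackets, is a tournament.

**Lemma 2.** *If $a$ is compatible, then $f_a=F_{w_a}$.*

*Proof.* Substitute Lemma 1(ii) and (3) into (2). The coefficient of $d_s$ in $f_a-h$ is then the sum of $(-1)^{l-1}(r^p-r^q)$ over all gaps $(p,q)$ of rows $l\ge1$ with both ends in $I=I_s$.

Use the notation (1). Since $a$ is good on $I$, the two ends of $R_l\cap I$ are $x_l$ and $x_{l-1}$. So the contribution of row $l$ telescopes to $r^{x_l}-r^{x_{l-1}}$, for either parity of $l$. Summing over $1\le l\le u$ gives
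$$r^{x_u}-r^{x_0}=r^{w_a(I)}-r^{\max I}.\qquad∎$$

It remains to realise every tournament. Say that a column $p$ *sees* the first column of height at least $a_p$ in the direction that $p$ faces, if there is one. The columns of an interval $I$ that see no column of $I$ are precisely those $x_l$ whose height is exactly $l$. The winner $x_u$ is always one of them. Hence, for $j\in I$:

> $(\ast)$ $a$ is good on $I$ with winner $j$ if and only if every column of $I$ other than $j$ sees a column of $I$.

Moreover:

> $(\ast\ast)$ A diagram is complete if and only if no column $p$ sees a column of height at least $a_p+2$.

Indeed, such a column $p$ admits a domino. Conversely, suppose $p$ admits a domino, and let $q$ be the first taller column that $p$ faces. Then the last column of height $a_p$ on the way from $p$ to $q$, possibly $p$ itself, sees $q$.

**Lemma 3.** *Every tournament $w$ equals $w_a$ for some complete compatible diagram $a$.*

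*Proof.* Give the champion a height $u$. Every other column is beaten exactly once. Working downwards from the final, define its height by the rule
$$\text{if $j$ beats $k$, then $k$ faces $j$ and } a_k\in\{a_j,\ a_j-1\}.\tag{6}$$
Exactly one of the two values has the required parity. Any $u$ for which all heights are non-negative will do, for example any $u\ge t$.

Let $I$ be a bracket. Each $k\in I$ other than $w(I)$ is beaten by some $j\in I$. By (6), $k$ sees either $j$ or a column between $k$ and $j$. So by $(\ast)$, $a$ is good on $I$ with winner $w(I)$. Thus $a$ is a diagram with $w_a=w$, and it is compatible by Lemma 1.

The champion sees no column. If $j$ beats $k$ at $s$, then $k$ sees a column of $I_s$, and all heights in $I_s$ are at most $a_j\le a_k+1$. So $a$ is complete by $(\ast\ast)$. ∎

Lemmas 2 and 3 give the two inclusions in Theorem 2. **This completes the proof of the Preparation Theorem.**

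**Example.** Let $t=3$ and $1\prec3\prec2$, so that $I_1=[1,4]$, $I_3=[2,4]$ and $I_2=[2,3]$. Suppose that $2$ beats $3$, then $4$ beats $2$, and then $1$ beats $4$. With $u=3$, rule (6) gives the diagram $(3,2,1,3)$. Both (2) and (4) give
$$h+c_1(r^1-r^4)+(c_2-c_3)(r^2-r^3).$$

**Two consequences.** The $d_s$ are linearly independent, and so are the differences $r^i-r^{i+1}$. Hence $F_w$ determines $w$. It follows that $|H(\mathbf c)|=2^t$ and $|H_k(\mathbf c)|=2^{t-\delta(k)}$, where $\delta(k)$ is the number of walls $s$ with $k\in I_s$.

Next, (3) gives $h=-\sum_sd_s\sum_{p\in I_s,\ p<\max I_s}m^p$. Substituting this and $r^i-r^{i+1}=m^i+m^{i+1}$ into (4), we obtain
$$F_w=\sum_s d_s\sum_{p\in I_s}\operatorname{sgn}\bigl(p-w(I_s)\bigr)\,m^p.\tag{7}$$
So the coefficient of $m^k$ vanishes exactly when $k$ is the champion. This is the other description of $H_k(\mathbf c)$ used in [J1, 4.2].

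## 5. The graph form of the theorem

We now show that the flips used above are exactly the edges of Joseph's graph of links. We first recall its definition [J1, 2.3.7, 3.3, 6.1].

*Equivalence* of diagrams is generated by three moves:

* adjoining a domino;
* raising the champion by $1$;
* deleting two equal non-empty rows $R_l=R_{l+1}$, where $l\ge1$.

A diagram is *reduced* if the third move is impossible. The vertices of $\mathscr G_{H(\mathbf c)}$ are the classes of complete compatible diagrams, labelled by their champions.

Let $a$ be a complete reduced diagram whose champion $j$ has height $u$ and faces a column $k$ of height $u-1$. Raising $k$ by $1$ gives a diagram $a'$ with champion $k$. It has one new gap, between $j$ and $k$ in row $u$. If that gap has label $s$, the classes of $a$ and $a'$ are joined by a *link* with label $s$. By (2),
$$f_a-f_{a'}=c_s(r^j-r^k).\tag{8}$$
The edges of $\mathscr G_{H(\mathbf c)}$ are the links between its vertices.

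**Theorem 3.** *The map $a\mapsto w_a$ identifies $\mathscr G_{H(\mathbf c)}$ with the graph whose vertices are the tournaments, labelled by their champions, and whose edges are the flips, labelled by their walls. This graph has Joseph's properties $P_1$–$P_{10}$.*

The first of the next two lemmas is [J1, Lemma 4.5]. We reprove it to keep the paper self-contained.

**Lemma 4.** *Equivalent diagrams have the same function.*

*Proof.* Raising the champion creates no gap.

Equal rows $R_l=R_{l+1}$ have the same gaps and labels, so they cancel in (2). Deleting them changes no other label, because rows $l$ and $l+2$ inherit from the same side.

Now adjoin a domino to $p$, say with $a_p=l-1$ even. Let $q$ be the first taller column to the right of $p$. Rows $l$ and $l+1$ both acquire the gap $(p,q)$, with the same label, and these two terms cancel.

Before the move, $\min R_l=\min R_{l+1}$. So either neither row had a gap ending at $q$, or both did. In the second case the two gaps had the same label, because row $l+1$ inherits from last parts. Both now end at $p$. Both keep their label, because $p\in R_{l-1}$ and so the first part of the gap in row $l$ is unchanged. The two resulting changes in (2) cancel.

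Finally, row $l+2$ inherits from first parts, and $(p,q)$ is not a first part because $p\notin R_{l+2}$. So no higher label changes. ∎

We shall use the following evident fact together with $(\ast)$: if a column of an interval $I$ sees a column of $I$, it still does so after any other column is raised.

**Lemma 5.** *Compatible diagrams with the same tournament are equivalent.*

*Proof.* By $(\ast)$ and Lemma 1, raising the champion preserves compatibility and the tournament. So does adjoining a domino to a column $p$ that sees a column $q$ with $a_q\ge a_p+2$, since $p$ still sees $q$ afterwards. Dominoes do not increase the maximal height, so only finitely many can be adjoined. By $(\ast\ast)$, we may therefore assume that both diagrams are complete and that their champions have the same height.

It now suffices to show that every complete compatible diagram obeys (6). Let $j$ beat $k$ at $s$, say with $k<j$. By $(\ast)$, $k$ sees a column of $I_s$ but none of the left half. So $k$ faces right. Also $a_j\ge a_k$.

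If $a_j>a_k$, let $q$ be the first column to the right of $k$ that is taller than $k$. It lies in the right half of $I_s$, and $a_q=a_k+1$ by completeness. Thus $q$ faces left and sees no column of the right half. By $(\ast)$, $q=j$, which proves (6). ∎

**Proof of Theorem 3.** *Vertices.* The map is well defined on classes by Lemmas 2 and 4, since $F_w$ determines $w$. It is injective by Lemma 5 and surjective by Lemma 3.

*Every link is a flip.* Suppose a link with label $s$ joins $w$ to $w'$. Compare the coefficients of the $d_e$ in (8), using (3) and (4). We find that $w(I)=j$ and $w'(I)=k$ for all brackets $I\supseteq I_s$, and that $w=w'$ on all other brackets. So $w'$ is the flip of $w$ at $s$.

*Every flip is a link.* Let the champion $j$ of $w$ beat $k$ at $s$, and let $w'$ be the flip. Construct $a$ as in Lemma 3, using the least admissible $u$ for which $j$ faces $k$. The heights form an interval of integers with minimum $0$ or $1$, so $a$ is reduced. Since $j$ and $k$ face each other, (6) gives $a_k=u-1$.

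Raise $k$ by $1$ to obtain $a'$, in which $j$ sees $k$. By $(\ast)$, $a'$ is good with winner $k$ on every bracket containing $k$. The other brackets are untouched. So $a'$ is compatible and $w_{a'}=w'$. By Lemma 5 its class is the vertex $w'$. Comparing (5) with (8) shows that the link has label $s$.

It remains to read off the ten properties [J1, §6 and 7.6]. Note that a flip at $s$ changes the winning side at $s$ and at no other wall.

* **$P_1$, $P_2$: adjacent vertices have distinct labels, and so do the edges at a vertex.** A flip changes the champion and is determined by its wall.

* **$P_3$: evaluation.** This is (5).

* **$P_4$: there is a unique chain $w_1,\dots,w_{t+1}$ in which $w_k$ and the edge $(w_k,w_{k+1})$ have label $k$.** In such a chain, wall $s$ is flipped only between $w_s$ and $w_{s+1}$. The champion $s$ of $w_s$ lies in the left half of $I_s$. So in $w_k$ the left side wins at $s$ exactly when $k\le s$. Conversely, this rule defines such a chain.

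* **$P_5$: connectedness.** Let $s$ be the $\prec$-largest wall at which two tournaments have different winning sides. In one of them, move the champion towards a column of $I_s$ as in §3, stopping as soon as it lies in $I_s$. This uses only walls $\prec s$. Now flip at $s$. The tournaments then differ only at walls $\prec s$, and we repeat.

* **$P_6$: a path on four vertices with edge labels $s,s',s$ has equally labelled ends, and moreover $s\prec s'$.** The champions of the two middle vertices both lie in $I_s$, and they lie in different halves of $I_{s'}$. As $s\ne s'$, the bracket $I_{s'}$ lies in one half of $I_s$, so $s\prec s'$. The winner of the other half is unaffected by the three flips, and is the champion at both ends.

* **$P_7$: from any vertex, a path with $\prec$-increasing edge labels leads to a vertex with any prescribed label.** This path was constructed in §3.

* **$P_8$: the coefficient of $m^k$ vanishes at each vertex labelled $k$.** This follows from (7).

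* **$P_9$: distinct vertices have distinct functions.** We saw that $F_w$ determines $w$.

* **$P_{10}$: if $w$ and $w'$ have the same champion $k$, then $r^k$ does not occur in $F_w-F_{w'}$.** In both tournaments $k$ wins exactly the brackets containing it, so the terms in $r^k$ cancel by (4). ∎

**Remark.** If $s$ is the $\prec$-largest wall, then $I_s=\{s,s+1\}$. Sorting tournaments by the winner of this match splits the graph into two relabelled copies of the graph for $t-1$ walls. They are joined by the flips at $s$, which exchange the champions $s$ and $s+1$. This is Joseph's binary fusion [J1, 7.2], so Theorem 3 also recovers [J1, Theorem 8.5].
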